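\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemA}{Lemma A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\e}{\epsilon}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\MT}{\mathcal{T}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\ME}{\mathcal{E}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BW}{\mathbb{W}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\skw}{\mathrm{skw}}
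\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Rate of relaxation to Quantum Drift--Diffusion]{Uniqueness of the limit and rate of convergence in the relaxation of Quantum Navier--Stokes to Quantum Drift--Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider finite energy weak solutions of the damped Quantum Navier--Stokes--Poisson system on the three dimensional torus, with large, ill-prepared data and with vacuum. Antonelli, Cianfarani Carnevale, Lattanzio and Spirito showed that, as the relaxation time $\e$ vanishes, a subsequence converges to some weak solution of the quantum drift--diffusion equation. For adiabatic exponents $1<\gamma<3$, and under the same hypotheses on the data, we prove that this weak solution is unique and that the whole family converges to it. The error in the Hellinger distance is $O(\e^{3/10})$ plus the error in the data, uniformly on bounded time intervals. The square root of the limit density lies in $L^2_tH^3_x$, and the energy and free energy balances are identities. For well-prepared data the rescaled momentum converges strongly. For every $\gamma>1$ we upgrade the convergence of the square roots from $L^2_tH^1_x$ to $L^2_tH^2_x$.
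\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the high friction regime of the Quantum Navier--Stokes--Poisson (QNSP) system on $\T=\mathbb R^3/\mathbb Z^3$,
\begin{equation}\label{eq:qns0}
\begin{aligned}
&\partial_t\rho+\dive(\rho u)=0,\\
&\partial_t(\rho u)+\dive(\rho u\otimes u)-\dive(\rho Du)+\nabla\rho^\gamma+\rho\nabla V=2\rho\nabla\Big(\frac{\Delta\sqrt\rho}{\sqrt\rho}\Big)-\frac1\e\rho u,\\
&-\Delta V=\rho-g.
\end{aligned}
\end{equation}
It models electrons of density $\rho$ and velocity $u$ in a semiconductor with doping profile $g$. The electric potential is $V$, and $\e$ is the momentum relaxation time. In the slow time $\e t$, again called $t$, the equations become
\begin{equation}\label{eq:qns}
\begin{aligned}
&\e\,\partial_t\rho_\e+\dive(\rho_\e u_\e)=0,\qquad -\Delta V_\e=\rho_\e-g_\e,\\
&\e\,\partial_t(\rho_\e u_\e)+\dive(\rho_\e u_\e\otimes u_\e-\rho_\e Du_\e)+\nabla\rho_\e^\gamma+\rho_\e\nabla V_\e=2\rho_\e\nabla\Big(\frac{\Delta\sqrt{\rho_\e}}{\sqrt{\rho_\e}}\Big)-\frac{\rho_\e u_\e}\e .
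\end{aligned}
\end{equation}
Their formal limit as $\e\to0$ is the quantum drift--diffusion (QDD) equation
\begin{equation}\label{eq:qdd}
\partial_t\rho+\dive\Big(2\rho\nabla\Big(\frac{\Delta\sqrt\rho}{\sqrt\rho}\Big)-\nabla\rho^\gamma-\rho\nabla V\Big)=0,\qquad-\Delta V=\rho-g .
\end{equation}

We let $0<\e\le1$ and take data with $\int g_\e=\int\rho_\e^0>0$ such that
\begin{equation}\label{eq:data}
\begin{gathered}
\|\sqrt{\rho^0_\e}\|_{H^1}+\|\rho_\e^0\|_{L^\gamma}+\|\sqrt{\rho_\e^0}\,u_\e^0\|_{L^2}+\|g_\e\|_{L^2}\le M,\\
\rho^0_\e\to\rho^0\not\equiv0\ \text{ in }L^1(\T),\qquad g_\e\rightharpoonup g\ \text{ in }L^2(\T).
\end{gathered}
\end{equation}
For such data Antonelli, Cianfarani Carnevale, Lattanzio and Spirito \cite{ACLS} proved by compactness that a subsequence of $\sqrt{\rho_\e}$ converges in $L^2(0,T;H^1)$ to the square root of a weak solution of \eqref{eq:qdd}. Their argument does not show that different subsequences have the same limit, and it gives no error bound. We obtain both. Set
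\[
\ME(\rho)=\int 2|\nabla\sqrt\rho|^2+\frac{\rho^\gamma}{\gamma-1}+\frac{|\nabla V|^2}2,\qquad
\MF(\rho)=\int\rho(\log\rho-1)+1,\qquad
\MP(\rho)=\frac4\gamma\int|\nabla\rho^{\frac\gamma2}|^2 .
\]

\begin{theorem}\label{thm:main}
Let $1<\gamma<3$ and $T>0$. Let $(\rho_\e,u_\e,V_\e)$, $\e\to0$, be weak solutions of \eqref{eq:qns} in the sense of Definition \ref{def:qns}, with data satisfying \eqref{eq:data}.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:qdd} has exactly one weak solution $\rho$ with data $(\rho^0,g)$ in the sense of Definition \ref{def:qdd}, and $\sqrt\rho\in C([0,T];H^1)\cap L^2(0,T;H^3)$. The fields
\begin{equation}\label{eq:LS}
\Lambda=\sqrt\rho\,\Big(2\nabla\frac{\Delta\sqrt\rho}{\sqrt\rho}-\frac{\nabla\rho^\gamma}{\rho}-\nabla V\Big),\qquad \MS=\sqrt\rho\,\nabla^2\log\rho\qquad\text{on }\{\rho>0\},
\end{equation}
extended by zero, belong to $L^2((0,T)\times\T)$. For every $t\in[0,T]$,
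\begin{gather}
\ME(\rho(t))+\int_0^t\|\Lambda\|_{L^2}^2=\ME(\rho^0),\label{eq:Eid}\\
\MF(\rho(t))+\int_0^t\Big(\|\MS\|_{L^2}^2+\MP(\rho)+\int\rho(\rho-g)\Big)=\MF(\rho^0).\label{eq:Fid}
\end{gather}
\item[(ii)] Let $d_\e=\e^{3/10}+\|\sqrt{\rho^0_\e}-\sqrt{\rho^0}\|_{L^2}+\|g_\e-g\|_{H^{-1}}$, which tends to zero by \eqref{eq:data}. There is $C=C(M,T,\gamma)$ such that
\begin{gather*}
\sup_{0\le t\le T}\big(\|\sqrt{\rho_\e}-\sqrt\rho\|_{L^2}+\|\nabla V_\e-\nabla V\|_{L^2}\big)\le C\,d_\e,\\
\|\sqrt{\rho_\e}-\sqrt\rho\|_{L^2(0,T;H^2)}\le C\,d_\e^{1/3},\qquad\|\MT_\e\|_{L^2((0,T)\times\T)}\le C\sqrt\e ,
\end{gather*}
where $\MT_\e$ is the weak form of $\sqrt{\rho_\e}\,\nabla u_\e$.
\item[(iii)] If moreover $\sqrt{\rho_\e^0}\to\sqrt{\rho^0}$ in $H^1$ and $\sqrt{\rho^0_\e}\,u^0_\e\to0$ in $L^2$, then
\[
\sup_{0\le t\le T}\|\sqrt{\rho_\e}-\sqrt\rho\|_{H^1}\to0,\qquad \frac{\sqrt{\rho_\e}\,u_\e}\e\to\Lambda\ \text{ strongly in }L^2((0,T)\times\T).
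\]
\end{enumerate}
\end{theorem}

No positivity or regularity of the limit is assumed, and $\rho^0$ may vanish on a set of positive measure. Part (i) also gives a pointwise meaning to the formulas \eqref{eq:LS}, which are only formal in \cite{ACLS}.

The condition $\gamma<3$ says that the internal energy is subcritical with respect to the Fisher information. It includes the Fermi pressure $\gamma=5/3$. We do not claim that the exponent $3/10$ is optimal. For $\gamma\ge3$ we prove neither uniqueness nor a rate, but the following holds for all exponents.

\begin{theorem}\label{thm:all}
Let $\gamma>1$ and assume \eqref{eq:data}. Along any subsequence which converges as in \cite{ACLS} (see Theorem \ref{thm:ACLS}),
\[
\sqrt{\rho_\e}\to\sqrt\rho\ \text{ strongly in }L^2(0,T;H^2),\qquad \MT_\e\to0,\quad\MS_\e\to\MS\ \text{ strongly in }L^2((0,T)\times\T),
\]
with $\MS$ as in \eqref{eq:LS}. The limit satisfies \eqref{eq:Fid}.
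\end{theorem}

The earlier error estimates for this limit that we know of all require information which finite energy does not provide. The relative energy method, used by Lattanzio and Tzavaras \cite{LT} and, with viscosity, by Cianfarani Carnevale and Lattanzio \cite{CCL}, needs a smooth limit and well-prepared data. For the inviscid system, small smooth perturbations were treated in \cite{JLM}. Ill-prepared data are allowed by Antonelli, Marcati and Zheng \cite{AMZ1} in one dimension and by Zheng \cite{Z} in two, for solutions bounded away from vacuum and with a bounded higher order energy. The initial layer is described in \cite{AMZ2} in dimension at most three, assuming uniform positivity and uniform bounds in high Sobolev norms. In these regular settings \cite{AMZ1,Z,AMZ2} reach the better rate $\e$. To our knowledge Theorem \ref{thm:main} gives the first rate that is valid for all finite energy weak solutions.

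Weak solutions of equations of type \eqref{eq:qdd} were constructed in \cite{GST,JM08}. Without pressure and potential, \eqref{eq:qdd} is the Derrida--Lebowitz--Speer--Spohn (DLSS) equation, which formally contracts the Hellinger distance $\|\sqrt{\rho_1}-\sqrt{\rho_2}\|_{L^2}$, see \cite{JM08}. Fischer \cite{F} turned this into a uniqueness theorem, also with drift and second order diffusion, in the class $\rho^{1/2},\rho^{1/4}\in L^2_tH^2_x$. Matthes, Savar\'e and Schlichting \cite{MSS} recently built the DLSS contraction semigroup in every dimension and identified it, in dimension at most three, with the solutions in Fischer's class. The condition on $\rho^{1/4}$ is not among the conclusions of \cite{ACLS}. Our stability estimate rests on the same monotonicity as \cite{F,MSS}, but it does not need that condition; see also Remark \ref{rem:dlss}.

The Hellinger computation uses the test function $\sqrt{\rho/\rho_\e}$. This is singular at vacuum, and even away from vacuum it is too rough for the convective term. We overcome this in two steps.

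First, we replace $\rho_\e$ by $e^{s\Delta}\rho_\e$ with $s\sim\e$, and subtract the entropy balance of this smooth density from the Bresch--Desjardins (BD) entropy inequality. The difference controls the drop of $\int\rho|\nabla^2\log\rho|^2$ along the heat flow, and therefore a third derivative of the smoothed density, uniformly in $\e$. The inequality which quantifies that drop is due to Bukal, J\"ungel and Matthes \cite{BJM}. Its sign is also known in information theory \cite{CG,GYG}. Gaining derivatives from an auxiliary heat flow is familiar from minimizing movement schemes \cite{MMS,MR}.

Second, we modify the Hellinger distance where the ratio of the two square roots lies outside $[\kappa,\kappa^{-1}]$. The relaxation errors then cost $\e/\kappa$ and the loss of monotonicity costs $\kappa^{3/2}$. Balancing the two bounds the squared distance by $\e^{3/5}$.

\subsection*{Organization of the paper}
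Section \ref{sec:2} contains the two notions of weak solution and the compactness theorem of \cite{ACLS}. In Section \ref{sec:3} we prove a stability estimate and deduce both theorems. The inequality of \cite{BJM} is proved in Appendix A in the form that we need.

\subsection*{Notations}
Integrals without a domain are over $\T$, and $\int_0^t$ is an integral in time. We write $\|\cdot\|_q$ for the norm of $L^q(\T)$, $\|\cdot\|=\|\cdot\|_2$, and $\|F\|_{q,n}=(\int n|F|^q)^{1/q}$ for a weight $n>0$. The symmetric and antisymmetric parts of a matrix $A$ are $A^\sym$ and $A^\skw$, and $Du=(\nabla u)^\sym$. Potentials have zero mean. For $0\le a\in H^2(\T)$ we put
\[
Q(a)=\frac{\nabla a\otimes\nabla a}{a}\,\mathbf 1_{\{a>0\}},\qquad S(a)=2\nabla^2a-2Q(a).
\]
Thus $S(a)=a\nabla^2\log a^2$ on $\{a>0\}$. On $\{a=0\}$ the functions $\nabla a$, $\nabla^2a$ and $S(a)$ vanish a.e.

\section{Definition of Weak Solutions}\label{sec:2}
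We use the weak solutions of \cite{ACLS}, without any further requirement. For their construction, which is not our concern here, see \cite{LV,AS,CC}.

\subsection{Weak solutions of the Quantum Navier--Stokes--Poisson system}
It is convenient to work with $a_\e=\sqrt{\rho_\e}$ and $\Lambda_\e=a_\e u_\e/\e$.

\begin{definition}\label{def:qns}
A weak solution of \eqref{eq:qns} is a triple $(\rho_\e,u_\e,V_\e)$ as in \cite[Definition 2.1]{ACLS}. The properties that we use are the following.
\begin{enumerate}
\item Integrability: $a_\e\in L^\infty_tH^1_x\cap L^2_tH^2_x$, $\rho_\e\in C([0,T];L^2)\cap L^\infty_tL^\gamma_x$ and $\Lambda_\e\in L^\infty_tL^2_x$. There are $\MT_\e,\MS_\e\in L^2_{t,x}$ with
\begin{equation}\label{eq:TS}
a_\e\MT_\e=\e\big(\nabla(a_\e\Lambda_\e)-2\Lambda_\e\otimes\nabla a_\e\big),\qquad a_\e\MS_\e=2a_\e\nabla^2a_\e-2\nabla a_\e\otimes\nabla a_\e .
\end{equation}
\item Equations: $\rho_\e(0)=\rho_\e^0$, $-\Delta V_\e=\rho_\e-g_\e$ and, in distributions,
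\begin{equation}\label{eq:weak}
\begin{aligned}
&\partial_t\rho_\e+\dive(a_\e\Lambda_\e)=0,\\
&\e^2\partial_t(a_\e\Lambda_\e)+\e^2\dive(\Lambda_\e\otimes\Lambda_\e)+a_\e\Lambda_\e=\dive(a_\e\MS_\e+a_\e\MT_\e^\sym)-\nabla\rho_\e^\gamma-\rho_\e\nabla V_\e .
\end{aligned}
\end{equation}
\item Energy inequality: for a.e.\ $t$,
\begin{equation}\label{eq:en}
\ME(\rho_\e(t))+\frac{\e^2}2\|\Lambda_\e(t)\|^2+\int_0^t\Big(\|\Lambda_\e\|^2+\frac1\e\|\MT_\e^\sym\|^2\Big)\le\ME(\rho_\e^0)+\frac12\|a_\e^0u_\e^0\|^2 .
\end{equation}
\item BD entropy inequality, with some nonnegative terms dropped from the left: for a.e.\ $t$,
\begin{equation}\label{eq:bd}
\begin{aligned}
\MF(\rho_\e(t))&+\int_0^t\Big(\|\MT_\e^\skw\|^2+\|\MS_\e\|^2+\MP(\rho_\e)+\int\rho_\e(\rho_\e-g_\e)\Big)\\
&\le\MF(\rho_\e^0)+\e\,\ME(\rho_\e^0)+\frac\e2\|a_\e^0u_\e^0+2\nabla a_\e^0\|^2 .
\end{aligned}
\end{equation}
\end{enumerate}
\end{definition}

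\begin{remark}[\emph{Uniform bounds}]\label{rem:bounds}
Mass is conserved, $\MF\ge0$ and $\int\rho(\rho-g)\ge-\|g\|^2/4$. Also $t\mapsto\MF(\rho_\e(t))$ is continuous. Hence \eqref{eq:data}, \eqref{eq:en} and \eqref{eq:bd} give $K=K(M,T,\gamma)$ such that, omitting the index $\e$,
\begin{gather}
\sup_{0\le t\le T}\|a(t)\|_{H^1}+\|g\|+\|\MS\|_{L^2_{t,x}}\le K,\label{eq:B1}\\
\e\|\Lambda\|_{L^\infty_tL^2_x}+\|\Lambda\|_{L^2_{t,x}}+\e^{-1/2}\|\MT^\sym\|_{L^2_{t,x}}\le K,\label{eq:B2}\\
\MF(\rho(T))+\int_0^T\Big(\|\MT^\skw\|^2+\|\MS\|^2+\MP(\rho)+\int\rho(\rho-g)\Big)\le\MF(\rho^0)+K\e .\label{eq:B3}
\end{gather}
By \eqref{eq:TS} we have $S(a)=\MS\,\mathbf 1_{\{a>0\}}$.
\end{remark}

\subsection{Weak solutions of the Quantum Drift--Diffusion equation}

\begin{definition}\label{def:qdd}
Let $g\in L^2(\T)$ and $\int g=\int\rho^0>0$. A nonnegative $\rho\in C([0,T];L^1)\cap L^\infty_tL^\gamma_x$ is a weak solution of \eqref{eq:qdd} if $a=\sqrt\rho\in L^\infty_tH^1_x\cap L^2_tH^2_x$, $\rho(0)=\rho^0$ and $\partial_t\rho+\dive J(\rho)=0$ in distributions, where $-\Delta V=\rho-g$ and
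\[
J(\rho)=\dive(2a\nabla^2a-2\nabla a\otimes\nabla a)-\nabla\rho^\gamma-\rho\nabla V .
\]
\end{definition}

\begin{remark}[\emph{The uniqueness class}]
No energy inequality, entropy inequality or bound on the flux is required. So this class contains the finite energy weak solutions of \cite{ACLS}.
\end{remark}

The next statement is contained in Theorem 3.1, its proof, and Lemma 3.3 of \cite{ACLS}.

\begin{theorem}[\cite{ACLS}]\label{thm:ACLS}
Let $\gamma>1$ and assume \eqref{eq:data}. Every sequence $\e\to0$ has a subsequence along which $\rho_\e\to\rho$ in $C([0,T];L^q)$ for $q<3$, $a_\e\to a=\sqrt\rho$ strongly in $L^2_tH^1_x$ and weakly in $L^2_tH^2_x$, and $\Lambda_\e\rightharpoonup\tilde\Lambda$ in $L^2_{t,x}$. The limit $\rho$ is a weak solution of \eqref{eq:qdd} with data $(\rho^0,g)$, and $a\tilde\Lambda=J(\rho)$.
\end{theorem}

\section{Main result}\label{sec:3}
For $0<\e\le1$, an \emph{$\e$-solution with constant $K$} is a weak solution of \eqref{eq:qns} satisfying \eqref{eq:B1}--\eqref{eq:B3}. A \emph{$0$-solution with constant $K$} is a weak solution of \eqref{eq:qdd} satisfying \eqref{eq:B1} and \eqref{eq:B3} with $\e=0$, $\MS=S(a)$ and $\MT=0$. By Lemmas \ref{lem:Q} and \ref{lem:Fid} below, if $\gamma<3$ then every weak solution of \eqref{eq:qdd} is a $0$-solution for some $K$. Uniqueness and the rate are both cases of the following estimate.

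\begin{theorem}\label{thm:stab}
Let $1<\gamma<3$ and $0\le\e\le1$. Let $\rho_1=a_1^2$ be an $\e$-solution and $\rho_2=a_2^2$ a $0$-solution, both with constant $K$, with doping profiles $g_1,g_2$. Put
\[
d=\e^{3/10}+\|a_1(0)-a_2(0)\|+\|g_1-g_2\|_{H^{-1}} .
\]
Then, with $C=C(K,T,\gamma)$,
\[
\sup_{0\le t\le T}\big(\|a_1-a_2\|+\|\nabla V_1-\nabla V_2\|\big)\le Cd,\qquad\|a_1-a_2\|_{L^2_tH^2_x}\le Cd^{1/3},\qquad\|\MT_1\|_{L^2_{t,x}}\le C\sqrt\e .
\]
\end{theorem}

\subsection{Preliminary results}
The bounds in the first lemma are well known \cite{LiV,JM08,GST}.

\begin{lemma}\label{lem:Q}
If $0\le a\in H^2(\T)$, then $Q=Q(a)\in L^2$, the norms $\|S(a)\|$ and $\|\nabla^2a\|$ are comparable, and
\begin{equation}\label{eq:Q}
4\|Q\|^2=-\int S(a):(2Q+\tr Q\,\I).
\end{equation}
\end{lemma}
\begin{proof}
Let $Q_\delta=Q(a+\delta)$. Integrating the divergence of $|\nabla a|^2\nabla a/(a+\delta)$ gives $\|Q_\delta\|^2=\int\nabla^2a:(2Q_\delta+\tr Q_\delta\,\I)$. So $\|Q_\delta\|\le C\|\nabla^2a\|$. By monotone convergence $Q_\delta\to Q$ in $L^2$, and the identity holds for $Q$. Insert $\nabla^2a=\frac12S(a)+Q$ and use $\tr Q=|Q|$ to get \eqref{eq:Q}. Hence also $\|Q\|\le C\|S(a)\|$.
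\end{proof}

\begin{lemma}\label{lem:strong}
On $\T$ or on $(0,T)\times\T$, let $b_k\to a$ in $L^2$. Let $F_k$ be bounded in $L^2$, let $F\in L^2$ vanish on $\{a=0\}$, and suppose that $b_kF_k\to aF$ in distributions. Then $\liminf\|F_k\|_{L^2}\ge\|F\|_{L^2}$. If $\limsup\|F_k\|_{L^2}\le\|F\|_{L^2}$, then $F_k\to F$ strongly.
\end{lemma}
\begin{proof}
Every weak limit point $\tilde F$ equals $F$ on $\{a\neq0\}$. Thus $\|\tilde F\|_{L^2}\ge\|F\|_{L^2}$, with equality only if $\tilde F=F$. Both claims follow.
\end{proof}

Let $G_s=e^{s\Delta}$. On periodic functions this is the convolution with the Gaussian $\Phi_s$ of $\mathbb R^3$. Given $0\le a\in H^1(\T)$, $a\not\equiv0$, and $s>0$, define the smooth functions
\[
n_s=G_s(a^2)>0,\qquad b_s=\sqrt{n_s},\qquad f_s=\log n_s .
\]
We also set
\begin{gather*}
\Gamma_s=|\nabla f_s|+|\nabla^2f_s|^{1/2}+|\nabla^3f_s|^{1/3},\\
N_s=1+\int n_s\Gamma_s^6,\qquad\bar N_s=\frac1s\int_0^sN_\sigma\,d\sigma,\qquad N_s^*=N_s+\bar N_s .
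\end{gather*}

\begin{lemma}\label{lem:heat}
The following hold, with absolute constants $c,C>0$.
\begin{enumerate}
\item[(a)] $\|G_{s-\sigma}(n_\sigma F)/n_s\|_{q,n_s}\le\|F\|_{q,n_\sigma}$ for $0<\sigma<s$ and $q\ge1$.
\item[(b)] For $F\in L^2$ we have $\|G_s(aF)/b_s\|\le\|F\|$ and $\|\nabla G_s(aF)/b_s\|^2\le\frac3{2s}\|F\|^2$. If $F=0$ on $\{a=0\}$, then $G_s(aF)/b_s\to F$ in $L^2$ as $s\to0$.
\item[(c)] $\|b_s-a\|^2\le2s\|\nabla a\|^2$, $\|b_s\|_{H^1}\le\|a\|_{H^1}$, and $b_s\to a$ in $H^1$ as $s\to0$.
\item[(d)] $\nabla^2f_s+\frac1{2s}\I\ge0$.
\item[(e)] If $a\in H^2$, then
\begin{equation}\label{eq:drop}
\|S(b_s)\|^2+c\,s(\bar N_s-1)\le\|S(a)\|^2,\qquad\|\Delta(b_s-a)\|^2\le CsN_s^* .
\end{equation}
Moreover $b_s\to a$ uniformly and $S(b_s)\to S(a)$ in $L^2$ as $s\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Jensen's inequality. Since $b_s\ge G_sa$ and $\|b_s\|=\|a\|$, we have
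\[
\|b_s-a\|^2\le2\int a(a-G_sa)\le2s\|\nabla a\|^2 .
\]
By Cauchy--Schwarz,
\[
|G_s(aF)|^2\le n_s\,G_s|F|^2,\qquad|\nabla G_s(aF)|^2\le n_s\,\frac{|\nabla\Phi_s|^2}{\Phi_s}*|F|^2 ,
\]
and $\int_{\mathbb R^3}|\nabla\Phi_s|^2/\Phi_s=3/(2s)$. Together with Lemma \ref{lem:strong} this proves (b). The rest of (c) is (b) with $F=\nabla a$. Part (d) is the flat case of Hamilton's inequality \cite{H}: the function $e^{|x|^2/4s}n_s(x)$ is a positive superposition of exponentials of linear functions, hence log-convex.

For (e), let $a^k=G_{1/k}a+1/k$. Then $a^k\to a$ in $H^2$, and $|Q(a^k)|\le G_{1/k}|Q(a)|$ by Cauchy--Schwarz. The right side converges to $|Q(a)|$ a.e.\ and in $L^2$. Hence $Q(a^k)\to Q(a)$ a.e., both on $\{a>0\}$ and on $\{a=0\}$, and therefore in $L^2$. Lemma A, integrated over $(0,s)$, gives the first inequality in \eqref{eq:drop} for $a^k$. For each $\sigma>0$ we have $G_\sigma((a^k)^2)\to n_\sigma$ smoothly, so the inequality passes to $a$ by Fatou's lemma.

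By Lemma \ref{lem:Q}, $b_s$ is then bounded in $H^2$, so it converges uniformly to $a$. Since $b_sS(b_s)=\nabla^2n_s-4\nabla b_s\otimes\nabla b_s\to aS(a)$ in distributions, Lemma \ref{lem:strong} gives $S(b_s)\to S(a)$. Finally $\partial_\sigma b_\sigma=\frac12b_\sigma(\Delta f_\sigma+|\nabla f_\sigma|^2)$, so
\begin{equation}\label{eq:H3}
|\nabla\partial_\sigma b_\sigma|+|\nabla^3b_\sigma|\le Cb_\sigma\Gamma_\sigma^3 .
\end{equation}
It follows that
\[
\Big|\frac d{d\sigma}\|\Delta(b_\sigma-b_s)\|^2\Big|=2\Big|\int\nabla\Delta(b_\sigma-b_s)\cdot\nabla\partial_\sigma b_\sigma\Big|\le C(N_\sigma+N_s).
\]
Integrate from $\sigma$ to $s$ and let $\sigma\to0$, using weak lower semicontinuity.
\end{proof}

\begin{lemma}\label{lem:Fid}
Let $\rho$ be a weak solution of \eqref{eq:qdd}. Assume that $\gamma<3$, or that $J(\rho)=a\tilde\Lambda$ with $\tilde\Lambda\in L^2_{t,x}$. Then \eqref{eq:Fid} holds for all $t$, with $\MS=S(a)$.
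\end{lemma}
\begin{proof}
The function $n_s=G_s\rho$ is positive on $[0,T]\times\T$ and absolutely continuous in time with values in every $C^k(\T)$. Hence $\MF(n_s(t))-\MF(n_s(0))=\int_0^tI_s$, where
\[
I_s=\int G_sJ(\rho)\cdot\nabla f_s=\int-\frac{G_s(aS(a))}{b_s}:S(b_s)+\frac{G_s(a^{2\gamma})}{b_s}\tr S(b_s)-2\frac{G_s(a^2\nabla V)}{b_s}\cdot\nabla b_s .
\]
At each time for which $a\in H^2$, Lemma \ref{lem:heat}(b),(c),(e) show that, as $s\to0$,
\[
I_s\to-\|S(a)\|^2+\int a^{2\gamma-1}\tr S(a)-\int\nabla V\cdot\nabla\rho=-\|S(a)\|^2-\MP(\rho)-\int\rho(\rho-g).
\]
If $\gamma<3$, then $|I_s|\le C(1+\|S(a)\|^2+\|a\|_{10}^{10})$. This is integrable in time because $\|a\|_{10}^{10}\le C\|a\|_{H^1}^8\|a\|_{H^2}^2$. In the other case $|I_s|\le2\|\tilde\Lambda\|\|\nabla a\|$. Dominated convergence concludes the proof.
\end{proof}

\subsection{A third derivative from the BD entropy}
In this subsection $1<\gamma<3$, $\rho$ is an $\e$-solution with $0\le\e\le1$, and constants depend only on $K,T,\gamma$. When $\e=0$, all terms containing $\Lambda$ or $\MT$ are to be omitted. The function
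\[
\Theta(t)=1+\|a\|_{H^2}^2+\|\Lambda\|^2+\e^{-1}\|\MT^\sym\|^2
\]
satisfies $\int_0^T\Theta\le C$, and $\sup_t\|V\|_{H^2}\le C$. By Agmon's inequality, \eqref{eq:H3} and $\|n_\sigma\|_3\le C$,
\begin{equation}\label{eq:sup}
\|n_\sigma\|_\infty\le C\|b_\sigma\|_{H^1}^{3/2}\|b_\sigma\|_{H^3}^{1/2}\le CN_\sigma^{1/4},\qquad\|n_\sigma^{\gamma-1}\|_{3,n_\sigma}\le CN_\sigma^{\vartheta-2/3},
\end{equation}
where $\vartheta=\frac23+\frac1{12}(3\gamma-5)_+$. Note that $\vartheta<1$ precisely because $\gamma<3$.

Fix $s\in(0,2]$ with $s\ge\e$, and drop the index $s$ from $n,b,f$. Let $j=G_s(a\Lambda)$ if $\e>0$, and $j=G_sJ(\rho)$ if $\e=0$. Then $\partial_tn+\dive j=0$. By the equations, $n$ and $\e j$ are absolutely continuous on $[0,T]$ with values in every $C^k(\T)$. By \eqref{eq:B2} and Lemma \ref{lem:heat}(b),
\begin{equation}\label{eq:j}
\e\|j/b\|\le K\quad\text{for all }t\in[0,T].
\end{equation}
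Put
\[
U=G_sV,\qquad\mu=-2\frac{\Delta b}b+\frac\gamma{\gamma-1}n^{\gamma-1}+U,
\]
so that $-n\nabla\mu=\dive(n\nabla^2f)-\nabla n^\gamma-n\nabla U$. The error terms are
\begin{gather*}
\BK=4G_s(\nabla a\otimes\nabla a)-n\nabla f\otimes\nabla f,\qquad\pi=G_s\rho^\gamma-n^\gamma,\qquad Z=G_s(\rho\nabla V)-n\nabla U,\\
\BP=\e^2G_s(\Lambda\otimes\Lambda)\ge0,\qquad\BW=2\e\,G_s(\Lambda\otimes\nabla a)^\sym .
\end{gather*}
By \eqref{eq:TS},
\begin{equation}\label{eq:GS}
G_s(a\MS)=n\nabla^2f-\BK,\qquad G_s(a\MT^\sym)=\e Dj-\BW .
\end{equation}
Let $\phi$ be absolutely continuous in time with values in $C^3(\T)$. Apply $G_s$ to the momentum equation, multiply by $\nabla\phi$ and integrate by parts. Using $\int j\cdot\nabla\phi=\int\partial_tn\,\phi$, and the same identity for $\partial_t\phi$, we get
\begin{equation}\label{eq:smooth}
\begin{aligned}
\int_0^t\!\!\int\partial_tn\,\phi={}&\int_0^t\!\!\int\Big(-n\nabla\mu\cdot\nabla\phi+(\BK+\BP):\nabla^2\phi+\e^2\partial_tn\,\partial_t\phi\Big)\\
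&+\int_0^t\Rem[\phi]-\e^2\Big[\int j\cdot\nabla\phi\Big]_0^t,
\end{aligned}
\end{equation}
where
\[
\Rem[\phi]=\int\e j\cdot\nabla\Delta\phi+\BW:\nabla^2\phi+\pi\Delta\phi-Z\cdot\nabla\phi .
\]

\begin{lemma}\label{lem:comm}
For a.e.\ $t$ the following holds. If $X\ge N^*_s$ and $\|\nabla^k\phi\|_{6/k,n}\le AX^{k/6}$ for $k=1,2,3$, then
\[
\Big|\int\BK:\nabla^2\phi\Big|\le CAsX,\qquad|\Rem[\phi]|\le CAs\big(\Theta^{1/2}X^{1/2}+X^\vartheta\big).
\]
\end{lemma}
\begin{proof}
Let $U_\sigma=G_\sigma V$. Apply $\partial_\sigma-\Delta$ to $n_\sigma\nabla f_\sigma\otimes\nabla f_\sigma$, to $n_\sigma^\gamma$ and to $n_\sigma\nabla U_\sigma$. By Lemma \ref{lem:heat}(c) these converge in $L^1$, as $\sigma\to0$, to $4\nabla a\otimes\nabla a$, $\rho^\gamma$ and $\rho\nabla V$. Duhamel's formula therefore gives
\begin{gather*}
\BK=2\int_0^sG_{s-\sigma}\big(n_\sigma(\nabla^2f_\sigma)^2\big)d\sigma,\qquad\pi=\gamma(\gamma-1)\int_0^sG_{s-\sigma}\big(n_\sigma^\gamma|\nabla f_\sigma|^2\big)d\sigma,\\
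Z=2\int_0^sG_{s-\sigma}\big(n_\sigma\nabla^2U_\sigma\nabla f_\sigma\big)d\sigma .
\end{gather*}
By \eqref{eq:sup}, $\|\nabla^2U_\sigma\|_{3/2,n_\sigma}\le C\|n_\sigma\|_\infty^{2/3}\le CN_\sigma^{1/6}$. Now use Lemma \ref{lem:heat}(a), H\"older's inequality, \eqref{eq:sup} and Jensen's inequality in $\sigma$. We find
\begin{equation}\label{eq:KpZ}
\|\BK/n\|_{3/2,n}\le CsX^{2/3},\qquad\|\pi/n\|_{3/2,n}\le CsX^{\vartheta-1/3},\qquad\|Z/n\|_{6/5,n}\le CsX^{1/3}.
\end{equation}

For $\e>0$ we bound $\BW$ in two ways. By \eqref{eq:GS}, Lemma \ref{lem:heat}(b) and $\e\le s$,
\[
\|\BW/n\|_{2,n}\le C\e s^{-1/2}\|\Lambda\|+\|\MT^\sym\|\le C(s\Theta)^{1/2}.
\]
Next, $m=(G_s|\Lambda|^2/n)^{1/2}$ satisfies $\|m\|_{2,n}=\|\Lambda\|$, and Cauchy--Schwarz gives
\[
|\BW|/n\le\e m|\nabla f|+\e m(\tr\BK/n)^{1/2}.
\]
For nonnegative numbers, $x\le x_1+x_2$ implies $x\le x_1+\sqrt{xx_2}$. Hence, by H\"older's inequality,
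\begin{equation}\label{eq:W}
\|\BW/n\|_{3/2,n}\le\e\|\Lambda\|\|\nabla f\|_{6,n}+\|\BW/n\|_{2,n}^{1/2}(\e\|\Lambda\|)^{1/2}\|\tr\BK/n\|_{3/2,n}^{1/4}\le Cs\Theta^{1/2}X^{1/6}.
\end{equation}
Finally $\e\|j/n\|_{2,n}\le s\Theta^{1/2}$. The lemma follows from this, \eqref{eq:KpZ}, \eqref{eq:W} and H\"older's inequality for the measure $n\,dx$.
\end{proof}

\begin{proposition}\label{prop:gain}
For all $s\in(0,2]$ with $s\ge\e$,
\begin{equation}\label{eq:gain}
\int_0^T\bar N_s\le C,\qquad\mathcal G(s):=\int_0^T\Big(\|\MT^\skw\|^2+\int\BP:\Big(\nabla^2f+\frac\I{2s}\Big)\Big)\le Cs\int_0^TN_s .
\end{equation}
\end{proposition}
\begin{proof}
Both terms in $\mathcal G$ are nonnegative, by Lemma \ref{lem:heat}(d). Take $\phi=f$ and $t=T$ in \eqref{eq:smooth}. The term $\e^2\partial_tn\,\partial_tf$ is nonnegative. The boundary term is at most $C\e$ in modulus, by \eqref{eq:j}. Also $\frac1{2s}\int\tr\BP\le s\Theta$. With \eqref{eq:GS} we obtain
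\begin{align*}
\MF(n(T))-\MF(n(0))\ge{}&-\int_0^T\Big(\int G_s(a\MS):\nabla^2f+\MP(n)+\int n(n-G_sg)\Big)\\
&+\int_0^T\Big(\int\BP:\Big(\nabla^2f+\frac\I{2s}\Big)+\Rem[f]\Big)-Cs .
\end{align*}
Subtract this from \eqref{eq:B3}. We have $\MF(n(T))\le\MF(\rho(T))$ by convexity, and
\[
\MF(\rho^0)-\MF(n(0))=4\int_0^s\|\nabla b_\sigma(0)\|^2d\sigma\le Cs .
\]
Therefore
\begin{equation}\label{eq:sub}
\mathcal G(s)+\int_0^T\big(D_1+D_2+D_3+\Rem[f]\big)\le Cs,
\end{equation}
where
\[
D_1=\|\MS\|^2-\int G_s(a\MS):\nabla^2f,\qquad D_2=\MP(\rho)-\MP(n),\qquad D_3=\int\rho(\rho-g)-n(n-G_sg).
\]

By Lemma \ref{lem:heat}(b),(e) and $\|S(a)\|\le\|\MS\|$,
\[
D_1\ge\|\MS\|^2-\|\MS\|\|S(b)\|\ge\tfrac12\big(\|\MS\|^2-\|S(b)\|^2\big)\ge c\,s(\bar N_s-1).
\]
We have $\MP(n_\sigma)=\gamma\int n_\sigma^\gamma|\nabla f_\sigma|^2$ and $\partial_\sigma f_\sigma=\Delta f_\sigma+|\nabla f_\sigma|^2$. So \eqref{eq:sup} gives
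\[
\Big|\frac d{d\sigma}\MP(n_\sigma)\Big|\le C\int n_\sigma^\gamma\Gamma_\sigma^4\le CN_\sigma^\vartheta .
\]
Since $\MP(n_\sigma)\to\MP(\rho)$ by Lemma \ref{lem:heat}(c),(e), it follows that $|D_2|\le Cs\bar N_s^\vartheta$. Next, $\|n\|\le\|\rho\|$ and $H^2$ is an algebra, so
\[
D_3\ge-\int g(\rho-G_{2s}\rho)\ge-2s\|g\|\|\Delta\rho\|\ge-Cs\Theta .
\]
The term $\Rem[f]$ is bounded by Lemma \ref{lem:comm} with $A=1$ and $X=N^*_s$.

Let $F(s)=\int_0^s\int_0^TN_\sigma\,dt\,d\sigma=s\int_0^T\bar N_s$. By \eqref{eq:drop} and \eqref{eq:B1}, $F(2)\le C$. Since $\vartheta<1$, Young's inequality turns \eqref{eq:sub} into
\begin{equation}\label{eq:ode}
\mathcal G(s)+cF(s)\le Cs+\frac c3\big(F(s)+sF'(s)\big).
\end{equation}
In particular $F\le C's+\frac12sF'$, that is, $(F/s^2)'\ge-2C'/s^2$. Integrating from $s$ to $2$ gives
\[
F(s)\le\tfrac14F(2)s^2+2C's\le Cs .
\]
This is the first bound. The second follows from it, \eqref{eq:ode} and $N_s\ge1$.
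\end{proof}

\begin{proposition}\label{prop:reg}
Let $\rho$ be a $0$-solution, and define $\Lambda$ by \eqref{eq:LS}. Then $\|a\|_{L^2_tH^3_x}+\|\Lambda\|_{L^2_{t,x}}\le C$ and $J(\rho)=a\Lambda$. Moreover \eqref{eq:Eid} holds and $a\in C([0,T];H^1)$.
\end{proposition}
\begin{proof}
By \eqref{eq:gain} there is a sequence $s\to0$ along which $\int_0^TN_s\le C$. By \eqref{eq:H3}, this bounds $a$ in $L^2_tH^3_x$. By \eqref{eq:sup},
\[
\|b\nabla\mu\|^2\le C\big(N_s+\|n\|_\infty^{2\gamma-2}\|\nabla b\|^2\big)\le CN_s .
\]
Along a subsequence, $-b\nabla\mu\rightharpoonup\tilde\Lambda$ in $L^2_{t,x}$. By Lemma \ref{lem:heat}(c), $-n\nabla\mu\to J(\rho)$ in distributions. Hence
\[
a\tilde\Lambda=J(\rho)=2a\nabla\Delta a-2\Delta a\nabla a-\nabla\rho^\gamma-\rho\nabla V,
\]
which says that $\Lambda=\tilde\Lambda\mathbf 1_{\{a>0\}}$. For the smooth density we have
\[
\Big[\int2|\nabla b|^2+\frac{n^\gamma}{\gamma-1}+\frac{|\nabla U|^2}2\Big]_0^t=\int_0^t\!\!\int\mu\,\partial_tn=\int_0^t\!\!\int\frac{G_s(a\Lambda)}b\cdot b\nabla\mu .
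\]
By Lemma \ref{lem:heat}(b), $G_s(a\Lambda)/b\to\Lambda$ strongly in $L^2_{t,x}$, so the right side tends to $-\int_0^t\|\Lambda\|^2$. The left side converges for every $t$, by Lemma \ref{lem:heat}(c). This proves \eqref{eq:Eid}. The internal and electric energies are continuous in time, since $\gamma<3$. So $\|\nabla a(t)\|$ is continuous. As $a$ is weakly continuous in $H^1$, it is strongly continuous.
\end{proof}

\subsection{A truncated Hellinger distance}
For $0<\kappa\le\frac12$ and $r\in\mathbb R$ define
\[
\lambda(r)=\frac\kappa{\kappa+e^{r/2}},\qquad\chi(r)=1-\lambda(r)-\lambda(-r)=(1-\kappa^2)(1-\lambda(r))(1-\lambda(-r)).
\]
Let $\varphi$ be given by $\varphi(0)=0$ and
\[
\varphi'(r)=e^{-r/2}\chi(r)=\frac{1-\kappa^2}{(\kappa+e^{r/2})(1+\kappa e^{r/2})} .
\]
All constants in this subsection are absolute. We have
\begin{equation}\label{eq:phi}
0<\varphi'\le\min\{\kappa^{-1},e^{-r/2}\},\qquad\varphi''\le0,\qquad|\varphi''|+|\varphi'''|\le C\varphi' .
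\end{equation}
For $x,y>0$ put $\Psi(x,y)=\int_y^x\varphi(\log(\xi/y))\,d\xi$. This function is homogeneous of degree one. Using $e^r\varphi'(r)=\varphi'(-r)$, we find
\[
\partial_x\Psi=\varphi(\log(x/y)),\qquad\partial_y\Psi=\varphi(\log(y/x)).
\]
In particular $\Psi$ is symmetric. Since $\chi\le1$, and $\chi\ge c$ on $[0,1]$, we have $c(1-e^{-r/2})\le\varphi(r)\le2(1-e^{-r/2})$ for $r\ge0$. Hence
\begin{equation}\label{eq:Psi}
c(\sqrt x-\sqrt y)^2\le\Psi(x,y)\le2(\sqrt x-\sqrt y)^2 .
\end{equation}
The upper bound is the limit of $\Psi$ as $\kappa\to0$.

Let $n_i=b_i^2=e^{f_i}$, $i=1,2$, be smooth and positive on $\T$, and let $\Gamma_i$ be built from $f_i$ as above. Set
\[
r=f_1-f_2,\qquad w=b_1b_2\,\chi(r),\qquad\MH=\|b_1-b_2\|^2,\qquad
\ell=\frac{\dive(b_1b_2\nabla r)}{b_1b_2}=2\frac{\Delta b_1}{b_1}-2\frac{\Delta b_2}{b_2}.
\]
For $\chi\equiv1$ the left side of \eqref{eq:coer} below is $\int b_1b_2\ell^2$. This is the monotonicity used in \cite{F,MSS}. The next lemma measures how much of it survives the truncation.

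\begin{lemma}\label{lem:coer}
There is $\kappa_0\in(0,\frac12]$ such that, for $\kappa\le\kappa_0$ and $X\ge\int n_1\Gamma_1^6+n_2\Gamma_2^6$,
\begin{equation}\label{eq:coer}
\MD:=\int\ell\,\dive(w\nabla r)\ge c\int\frac{|\dive(w\nabla r)|^2}w-C\kappa X^{2/3}\MH^{1/3}.
\end{equation}
\end{lemma}
\begin{proof}
Write $p=\nabla r$, $B=\nabla^2r$, $z=|p|^2$, $y=\tr B$ and $Y=y+\nabla f_2\cdot p$, so that $\ell=Y+z/2$. Let
\[
\lambda_-=\lambda(r),\qquad\lambda_+=\lambda(-r),\qquad w_\pm=b_1b_2(1-\lambda_\pm),\qquad\theta_\pm=\lambda_\pm w_\pm,
\]
and $\MD_\pm=\int\ell\dive(w_\pm p)$.

\emph{Step 1: truncation on one side.} In this step $\lambda=\lambda_-$. Since $\lambda'=-\frac12\lambda(1-\lambda)$,
\[
\MD_-=\int w_-\Big(\ell^2+\frac\lambda2z\ell\Big),\qquad\theta_-=\kappa n_2(1-\lambda)^2,\qquad\nabla\theta_-=\theta_-(\nabla f_2+\lambda p).
\]
Integrating the divergences of $\theta_-(Bp-Yp)$ and $\theta_-zp$ gives
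\begin{gather*}
\int\theta_-\big(|B|^2-Y^2-\nabla^2f_2\,p\cdot p+\lambda(Bp\cdot p-Yz)\big)=0,\\
\int\theta_-\big(Yz+2Bp\cdot p+\lambda z^2\big)=0 .
\end{gather*}
Add the first identity to $\MD_-$ and subtract $\frac12-\eta$ times the second, where $\eta\in(0,1)$ will be small. The matrix $\tilde B=B+\frac12(z\I-p\otimes p)$ satisfies, in dimension three,
\[
|\tilde B|^2=|B|^2+yz-Bp\cdot p+\tfrac12z^2,\qquad\tr\tilde B=y+z .
\]
With this notation the result is $\MD_-=\int w_-(1-\lambda)^2\ell^2+\int\theta_-\Sigma$, where
\begin{align*}
\Sigma={}&\lambda|B|^2+(1-\lambda)\big(|\tilde B|^2+\ell^2\big)+\eta\big(yz+2Bp\cdot p+\lambda z^2\big)\\
&+(1-\lambda+\eta)\,z\,\nabla f_2\cdot p-\nabla^2f_2\,p\cdot p .
\end{align*}
Since $\ell^2\ge\frac12(y+\frac z2)^2-\Gamma_2^2z$, we have $\Sigma\ge\lambda\Sigma_1+(1-\lambda)\Sigma_0-2\Gamma_2z^{3/2}-2\Gamma_2^2z$, with
\[
\Sigma_1=|B|^2+\eta(yz+2Bp\cdot p+z^2),\qquad\Sigma_0=|\tilde B|^2+\tfrac12\big(y+\tfrac z2\big)^2+\eta(yz+2Bp\cdot p).
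\]
Now $|yz+2Bp\cdot p|\le4z|B|$, so $\Sigma_1\ge(1-8\eta)|B|^2+\frac\eta2z^2$. Also $z=2\tr\tilde B-2(y+\frac z2)$, so the first two terms of $\Sigma_0$ control $z^2$ and then $|B|^2$. We can therefore fix $\eta$ so that $\Sigma_0,\Sigma_1\ge c(|B|^2+z^2)$. By Young's inequality and $\ell^2\le C(|B|^2+z^2+\Gamma_2^2z)$, we get $\Sigma\ge c(\ell^2+z^2)-C\Gamma_2^2z$. Thus
\begin{equation}\label{eq:one}
\MD_-\ge\int b_1b_2\,\Xi(\lambda_-)\ell^2+c\int\theta_-z^2-C\int\theta_-\Gamma_2^2z,
\end{equation}
where, for some $c_1>0$,
\[
\Xi(\lambda)=(1-\lambda)\big((1-\lambda)^2+c\lambda\big)\ge\max\{c_1(1-\lambda),\,1-3\lambda\}.
\]

\emph{Step 2: both sides.} Exchanging $n_1$ and $n_2$ changes the signs of $r$ and $\ell$. So \eqref{eq:one} also holds for $\MD_+$, with $\lambda_+,\theta_+,\Gamma_1$. Moreover $\MD=\MD_-+\MD_+-\int b_1b_2\ell^2$. Where $r\le0$ we have $\lambda_+\le\kappa e^{r/2}\le2\kappa(1-\lambda_-)$. Hence, for $\kappa\le c_1/12$,
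\[
\Xi(\lambda_-)+\Xi(\lambda_+)-1\ge c_1(1-\lambda_-)-3\lambda_+\ge\frac{c_1}2(1-\lambda_-)\ge\frac{c_1}2\chi .
\]
The case $r\ge0$ is symmetric. With $\MD_0=\int w\ell^2$ we conclude that
\begin{equation}\label{eq:two}
\MD\ge c\,\MD_0+c\int(\theta_-+\theta_+)z^2-C\int(\theta_-\Gamma_2^2+\theta_+\Gamma_1^2)z .
\end{equation}
Since $w\le w_\pm$,
\[
\frac{|\dive(wp)|^2}w=w\Big(\ell+\frac{\lambda_--\lambda_+}2z\Big)^2\le2w\ell^2+(\theta_-+\theta_+)z^2 .
\]
It remains to bound the last integral in \eqref{eq:two}. By symmetry we treat only $\theta_-\Gamma_2^2z$.

\emph{Step 3: the remainder.} Let $E=\{|r|>1\}$ and $\bar r=\max\{-1,\min\{r,1\}\}$. Then $(n_1+n_2)\bar r^2\le C(b_1-b_2)^2$. In particular $\int_En_2\le C\MH$. Since $\theta_-\le\kappa n_2$, for every $\beta>0$
\[
\int_E\theta_-\Gamma_2^2z\le\beta\int\theta_-z^2+C_\beta\kappa\int_En_2\Gamma_2^4\le\beta\int\theta_-z^2+C_\beta\kappa X^{2/3}\MH^{1/3}.
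\]
Next, $b_1b_2/\chi\le C(n_1+n_2)$, and so
\[
\int_{E^c}b_1b_2z=\int b_1b_2\nabla r\cdot\nabla\bar r=-\int b_1b_2\,\ell\,\bar r\le C(\MD_0\MH)^{1/2}.
\]
On $E^c$ the weights $n_1$, $n_2$ and $b_1b_2$ are comparable. Since $\Gamma_2^2z\le(\Gamma_1+\Gamma_2)^3z^{1/2}$,
\[
\int_{E^c}\theta_-\Gamma_2^2z\le C\kappa X^{1/2}(\MD_0\MH)^{1/4}\le\beta\MD_0+C_\beta\kappa^{4/3}X^{2/3}\MH^{1/3}.
\]
Taking $\beta$ small proves \eqref{eq:coer}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}
Let $\delta=\e$ if $\e>0$, and let $\delta\in(0,1]$ be arbitrary if $\e=0$. Apply the first bound in \eqref{eq:gain} to both solutions at the scale $2\delta$. It shows that there is $s\in[\delta,2\delta]$ such that
\[
X(t):=N^*_{1,s}(t)+N^*_{2,s}(t)\qquad\text{satisfies}\qquad\int_0^TX\le C .
\]
The second bound in \eqref{eq:gain} then gives $\mathcal G_1(s)\le Cs$. Together with \eqref{eq:B2}, this proves the estimate on $\MT_1$.

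Let $n_i=G_s\rho_i$, $\kappa\le\kappa_0$, $\phi_1=\varphi(r)$ and $\phi_2=\varphi(-r)$. Then
\[
\frac d{dt}\int\Psi(n_1,n_2)=\int\partial_tn_1\,\phi_1+\partial_tn_2\,\phi_2 .
\]
We use \eqref{eq:smooth} for each solution and estimate the resulting terms in turn.

\emph{Commutators and viscosity.} By \eqref{eq:phi}, $|\nabla^k\phi_1|\le C\varphi'(r)(\Gamma_1+\Gamma_2)^k$ for $k=1,2,3$, and $n_1\varphi'(r)^q\le\kappa^{-q}\min\{n_1,n_2\}$ for $q\ge2$. The same holds with the indices exchanged. So $\|\nabla^k\phi_i\|_{6/k,n_i}\le C\kappa^{-1}X^{k/6}$, and Lemma \ref{lem:comm} gives
\[
\sum_{i=1}^2\int_0^T\Big(\Big|\int\BK_i:\nabla^2\phi_i\Big|+|\Rem_i[\phi_i]|\Big)\le\frac{Cs}\kappa .
\]

\emph{Convection.} This term and the next occur only for $i=1$ and $\e>0$. By $\varphi''\le0$ and Lemma \ref{lem:heat}(d), applied to $f_2$ and then to $f_1$,
\[
\nabla^2\phi_1\le\varphi'(r)(\nabla^2f_1-\nabla^2f_2)\le\varphi'(r)\Big(\nabla^2f_1+\frac\I{2s}\Big)\le\frac1\kappa\Big(\nabla^2f_1+\frac\I{2s}\Big).
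\]
Since $\BP_1\ge0$, we get $\int_0^t\int\BP_1:\nabla^2\phi_1\le\mathcal G_1(s)/\kappa\le Cs/\kappa$.

\emph{Inertia.} By \eqref{eq:B2} and Proposition \ref{prop:reg}, $j_i=G_s(a_i\Lambda_i)$ with $\|\Lambda_i\|_{L^2_{t,x}}\le C$ for both $i$. By \eqref{eq:phi} and Lemma \ref{lem:heat}(b),
\[
\e^2\int_0^T\!\!\int|\partial_tn_1\,\partial_t\phi_1|\le\frac{C\e^2}\kappa\sum_{i=1}^2\int_0^T\!\!\int\frac{|\dive j_i|^2}{n_i}\le\frac{C\e^2}{\kappa s}\le\frac{Cs}\kappa .
\]
Also $b_1|\nabla\phi_1|\le2\kappa^{-1}|\nabla b_1|+2|\nabla b_2|$. So \eqref{eq:j} bounds the boundary term by $C\e/\kappa$.

\emph{Principal terms.} We have $n_1\nabla\phi_1=w\nabla r=-n_2\nabla\phi_2$ and $\mu_1-\mu_2=-\ell+\Pi$, where
\[
\Pi=\frac\gamma{\gamma-1}\big(n_1^{\gamma-1}-n_2^{\gamma-1}\big)+U_1-U_2 .
\]
By Lemma \ref{lem:coer}, Young's inequality and $w\le b_1b_2$,
\[
-\sum_{i=1}^2\int n_i\nabla\mu_i\cdot\nabla\phi_i=-\MD+\int\Pi\,\dive(w\nabla r)\le C\int b_1b_2\Pi^2+C\kappa X^{2/3}\MH^{1/3}.
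\]
For $0\le x\le1$ we have $1-x^{2\gamma-2}\le C(1-x)$. With \eqref{eq:sup} and $\gamma<3$ this gives
\[
b_1b_2\big(n_1^{\gamma-1}-n_2^{\gamma-1}\big)^2\le C\max\{n_1,n_2\}^{2\gamma-2}(b_1-b_2)^2\le CX(b_1-b_2)^2 .
\]
For the potentials, $\|b_1b_2\|_{3/2}\le C$ and
\begin{equation}\label{eq:pot}
\|U_1-U_2\|_{H^1}\le C\|n_1-n_2\|_{6/5}+C\|g_1-g_2\|_{H^{-1}}\le C\MH^{1/2}+C\|g_1-g_2\|_{H^{-1}} .
\end{equation}
Finally $\kappa X^{2/3}\MH^{1/3}\le X(\kappa^{3/2}+\MH)$, because $X\ge1$.

Collecting these bounds and using \eqref{eq:Psi}, we arrive at
\[
\MH(t)\le C\Big(\MH(0)+\|g_1-g_2\|_{H^{-1}}^2+\frac s\kappa+\kappa^{3/2}\Big)+C\int_0^tX\MH .
\]
Choose $\kappa=\kappa_0\delta^{2/5}$, so that $s/\kappa+\kappa^{3/2}\le C\delta^{3/5}$. By Lemma \ref{lem:heat}(c), $\|a_i-b_i\|\le C\sqrt\delta$ at all times. Gronwall's lemma therefore gives
\[
\sup_{0\le t\le T}\big(\|b_1-b_2\|+\|a_1-a_2\|\big)\le C(d+\delta^{3/10}).
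\]
The bound on $\nabla V_1-\nabla V_2$ follows as in \eqref{eq:pot}. By \eqref{eq:drop} and \eqref{eq:H3} we have $\|a_i-b_i\|_{L^2_tH^2_x}\le C\sqrt\delta$ and $\|b_i\|_{L^2_tH^3_x}\le C$. By interpolation,
\[
\|a_1-a_2\|_{L^2_tH^2_x}\le C\sqrt\delta+C\|b_1-b_2\|_{L^2_{t,x}}^{1/3}\|b_1-b_2\|_{L^2_tH^3_x}^{2/3}\le C(d+\delta^{3/10})^{1/3}.
\]
If $\e>0$, then $\delta^{3/10}\le d$. If $\e=0$, let $\delta\to0$. \qed

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:all}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:ACLS} provides a weak solution $\rho$ with data $(\rho^0,g)$. By Remark \ref{rem:bounds}, lower semicontinuity (Lemma \ref{lem:strong}) and Lemma \ref{lem:Fid}, it is a $0$-solution with constant $K(M,T,\gamma)$. Any other weak solution with the same data is a $0$-solution with some constant, so it equals $\rho$ by Theorem \ref{thm:stab} with $\e=0$. The rest of (i) is Lemma \ref{lem:Fid} and Proposition \ref{prop:reg}. Part (ii) is Theorem \ref{thm:stab} for $\rho_\e$ and $\rho$.

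For (iii) we compare the energy inequality with the energy identity of the limit, as is customary for gradient flows \cite{SS}. By (ii) and $\gamma<3$, the internal and electric energies of $\rho_\e$ converge to those of $\rho$ uniformly in time. Once the kinetic energy is dropped, \eqref{eq:en} holds for every $t$ by lower semicontinuity. Together with \eqref{eq:Eid} it gives
\begin{equation}\label{eq:cmp}
2\|\nabla a_\e(t)\|^2+\int_0^t\|\Lambda_\e\|^2\le2\|\nabla a(t)\|^2+\int_0^t\|\Lambda\|^2+o(1),
\end{equation}
uniformly in $t$. At $t=T$ we deduce $\limsup\|\Lambda_\e\|_{L^2_{t,x}}\le\|\Lambda\|_{L^2_{t,x}}$. By Theorem \ref{thm:ACLS} and uniqueness, $a_\e\Lambda_\e\to J(\rho)=a\Lambda$ in distributions. Lemma \ref{lem:strong} then shows that $\Lambda_\e\to\Lambda$ strongly. Returning to \eqref{eq:cmp},
\[
\|\nabla(a_\e-a)(t)\|^2\le2\int\nabla a(t)\cdot\nabla(a-a_\e)(t)+o(1).
\]
The set $\{a(t):0\le t\le T\}$ is compact in $H^1$, while $a_\e-a$ is bounded in $H^1$ and tends to zero in $C([0,T];L^2)$. So the right side tends to zero uniformly in $t$.
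\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Since $J(\rho)=a\tilde\Lambda$, Lemma \ref{lem:Fid} gives \eqref{eq:Fid}. By Theorem \ref{thm:ACLS}, the terms $\MF(\rho_\e(T))$, $\MF(\rho_\e^0)$ and $\int_0^T\int\rho_\e(\rho_\e-g_\e)$ converge to the corresponding terms for $\rho$. Comparing \eqref{eq:B3} with \eqref{eq:Fid},
\[
\limsup_{\e\to0}\int_0^T\big(\|\MT_\e^\skw\|^2+\|\MS_\e\|^2+\MP(\rho_\e)\big)\le\int_0^T\big(\|S(a)\|^2+\MP(\rho)\big).
\]
The term $\int_0^T\MP$ is lower semicontinuous, and $a_\e\MS_\e=a_\e S(a_\e)\to aS(a)$ in distributions. By Lemma \ref{lem:strong}, $\MT_\e^\skw\to0$, and both $\MS_\e$ and $S(a_\e)$ converge strongly to $S(a)$. Also $\MT_\e^\sym\to0$ by \eqref{eq:B2}. Finally, $Q(a_\e)=\nabla^2a_\e-\frac12S(a_\e)$ converges weakly to $Q(a)$, and its norm in $L^2_{t,x}$ converges by \eqref{eq:Q}. Hence $Q(a_\e)$, and with it $\nabla^2a_\e$, converges strongly.
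\end{proof}

\begin{remark}[\emph{About the DLSS equation}]\label{rem:dlss}
Let $\rho_1,\rho_2\in C([0,T];L^1(\T))$ be nonnegative solutions of $\partial_t\rho+\dive\dive(aS(a))=0$ with positive mass, and assume only that $a_i\in L^2_{\rm loc}((0,T];H^2)$. Start from a time $t_0>0$ at which both $a_i$ belong to $H^2$. Without pressure, potential and inertia we have $\Rem=D_2=D_3=\Pi=0$. The proofs of Lemma \ref{lem:Fid} and Proposition \ref{prop:gain} then use an $H^1$ bound only at $t_0$. For the values of $s$ chosen in the proof of Theorem \ref{thm:stab}, that proof gives
\[
\int\Psi(n_1,n_2)(t)\le2\MH(t_0)+C(s/\kappa+\kappa).
\]
Let $s\to0$, then $\kappa\to0$, and then $t_0\to0$. We obtain $\|a_1(t)-a_2(t)\|\le\|a_1(0)-a_2(0)\|$. So on $\T$ the condition $\rho^{1/4}\in L^2_tH^2_x$ can be removed from Fischer's uniqueness theorem for the DLSS equation.
\end{remark}

\section*{Appendix A}
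The following inequality is equivalent to the entropy production estimate of Bukal, J\"ungel and Matthes \cite{BJM} for a sixth order quantum diffusion equation. We include a short proof, by systematic integration by parts in the sense of \cite{JM06}.

\begin{lemA}
Let $n=e^f$ be a smooth positive solution of $\partial_sn=\Delta n$ on $\T$. Then, with an absolute constant $c>0$,
\[
-\frac d{ds}\int n|\nabla^2f|^2\ge c\int n\big(|\nabla^3f|^2+|\nabla^2f|^3+|\nabla f|^6\big).
\]
\end{lemA}
\begin{proof}
Write $p=\nabla f$, $B=\nabla^2f$, $z=|p|^2$, $y=\Delta f$, $\tau=\nabla\Delta f$ and $\omega=\frac12\nabla|B|^2$. From $\partial_sf=y+z$ we get $\partial_sB=\Delta B+2(p\cdot\nabla)B+2B^2$. Integrating by parts,
\[
-\frac d{ds}\int n|B|^2=2\mathcal I,\qquad\mathcal I=\int n\big(|\nabla^3f|^2-2\tr B^3\big).
\]
For a vector field $\Omega$ put $L\Omega=n^{-1}\dive(n\Omega)$, so that $\int nL\Omega=0$. Direct differentiation gives
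\begin{align*}
L(B^2p)&=|Bp|^2+\tau\cdot Bp+\omega\cdot p+\tr B^3,\\
L(\omega-B\tau)&=\omega\cdot p-\tau\cdot Bp+|\nabla^3f|^2-|\tau|^2,\\
L(|B|^2p-yBp)&=z|B|^2+2\omega\cdot p-yBp\cdot p-\tau\cdot Bp-y\,\tau\cdot p,\\
L(zBp)&=zBp\cdot p+2|Bp|^2+z|B|^2+z\,\tau\cdot p,\\
L(zyp)&=z^2y+2yBp\cdot p+z\,\tau\cdot p+zy^2,\\
L(z^2p)&=z^3+4zBp\cdot p+z^2y .
\end{align*}
Add these expressions to $|\nabla^3f|^2-2\tr B^3$, with the coefficients $2,-1,-\frac12,\frac35,\frac1{10},\frac{11}{80}$ respectively, and complete the square in $\tau$. The result is
\[
\mathcal I=\int n\Big(\Big|\tau+\frac74Bp+\frac14yp+\frac7{20}zp\Big|^2+\frac R{80}\Big),
\]
where
\[
R=11|Bp|^2+8z|B|^2-14yBp\cdot p+3zy^2-6zBp\cdot p+5z^2y+\tfrac65z^3 .
\]
Where $z>0$, let $x=Bp\cdot p/z$. Then $|Bp|^2\ge zx^2$. Since $p^\perp$ has dimension two, $h:=|B|^2-x^2-\frac12(y-x)^2$ is nonnegative. Therefore
\[
R\ge z\big(8h+23x^2-22xy+7y^2-6xz+5yz+\tfrac65z^2\big).
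\]
The quadratic form in $(x,y,z)$ has leading principal minors $23$, $40$ and $25/4$, so it is positive definite. Hence $R\ge cz(|B|^2+z^2)$, and
\[
\int n\big(z|B|^2+z^3+|\tau|^2\big)\le C\mathcal I .
\]
The second identity in the list, together with $|\omega|\le|B||\nabla^3f|$ and Young's inequality, now gives $\int n|\nabla^3f|^2\le C\mathcal I$. Finally, $\int nL(|B|Bp)=0$ yields
\[
\int n|B|^3\le C\int n\big(z|B|^2+|p||B||\nabla^3f|\big)\le C\mathcal I .\qedhere
\]
\end{proof}

\end{document}
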